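# Unique Bayesian Implementation without Money, Unless the Agents Form Teams

Claude

*Autonomous unpublished manuscript*

**Abstract.** The revelation principle computes the best payoff of a principal who gets to choose the equilibrium. I show that she can almost always approach that payoff without choosing the equilibrium and without using money. If the agents' types can be told apart, then every Bayesian incentive compatible rule is approximated by the unique equilibrium of a finite mechanism, mixed strategies included, unless the types split into at most two teams with exactly opposed interests. Types may be correlated and values interdependent. This removes the fines from the Abreu–Matsushima theorem, with equilibrium necessarily replacing iterated dominance. When there is a single team, I characterize what can be implemented. With private values, the exception is choice between what are in effect two alternatives, where a pessimistic principal can lose nearly all the gains from design.

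A principal who uses the revelation principle comes away with a direct mechanism and a number, her optimal payoff. Whitmeyer (2026) shows that confining herself to direct mechanisms is harmless in every environment only if she counts on her favorite equilibrium. He also finds a class of environments in which she need not count on it, those with independent private values and unlimited transfers.

This paper is about the number. Suppose the principal may use any finite mechanism, but has no money and no control over which equilibrium is played. Does the revelation principle still give the right value?

It does, outside a thin and explicit class of environments. Say that the agents *form teams* if, after utilities are rescaled, every type of every agent wants either to maximize or to minimize one common objective. Suppose they do not, and suppose some finite mechanism separates the types in a unique, strict equilibrium. My main theorem says that every strictly incentive compatible rule with full-support lotteries is then exactly the outcome of the unique equilibrium of a finite mechanism. The principal's value is therefore the same however she evaluates multiplicity. With three or more outcomes, the hypotheses hold for every full-support prior and almost all utilities.

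Teams are a real exception. With one team, I show that a rule can be approximately implemented if and only if no joint misreport benefits the team. With two, every finite mechanism has an equilibrium whose value lies between the teams' maxmin and minmax values. For private values this gives a dichotomy. Pessimism never costs anything if preferences span at least two dimensions, and it can cost nearly everything if they span only one. I do not characterize the implementable rules when both teams are nonempty.

### Related papers

Approximate, or virtual, implementation originates with Matsushima (1988) and Abreu and Sen (1991). Under incomplete information, Duggan (1997) and Serrano and Vohra (2005, 2010) obtain permissive results without transfers. These either consider only pure equilibria or use infinite mechanisms of the kind criticized by Jackson (1992).

Closest is the work of Abreu and Matsushima (1992a,b), who use finite mechanisms and iterated dominance. They assume that the designer can levy small individual punishments. I borrow their architecture: a preliminary report that is truthful but has little weight, many rounds of further reports, and an argument about the first lie. Chen, Kunimoto, Sun, and Xiong (2022) obtain exact implementation by finite mechanisms under complete information, again with transfers.

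Kunimoto and Serrano (2011) ask whether such assumptions can be dropped. They show that they cannot be dropped entirely, because identical preferences make a further condition, deception-proofness, necessary. I show that for equilibrium implementation with distinguishable types, all such obstacles are confined to team environments. I also show that their condition is sufficient when there is one team.

Two other ideas have antecedents. Using best replies to do arithmetic is familiar from Daskalakis, Goldberg, and Papadimitriou (2009), and my test for teams resembles the four-cycle test for potential games of Monderer and Shapley (1996). For a team facing a single adversary, von Stengel and Koller (1997) show that the team's maxmin value is attained in equilibrium. Schulman and Vazirani (2019) study the gap between maxmin and minmax when there are two teams.

## 1 Sketches

Each agent first announces his type to a mechanism that separates types, which is used with small probability. He then reports his type $K$ more times. With the remaining probability, one of these $K$ rounds is drawn and the desired rule is applied to it. A lie in any one round is worth only about $1/K$. Abreu and Matsushima fine whoever first contradicts his announcement, so each agent wants to start lying later than the others, and lying unravels.

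Without money, a fine must be a change in the lottery, and everyone cares about the lottery. If two agents want the same thing, to punish one is to punish both. They then have no reason to race.

I make each type race against an independent copy of himself. If his first lie comes in round $k$, he is fined in proportion to the probability that *his own equilibrium strategy* first lies in one of the rounds $k,\dots,K$. If that strategy put much probability on any one round, he would gain by postponing. So in the earliest round in which anyone lies, everyone lies with small probability. Strict incentive compatibility then makes lying in that round a mistake.

The mechanism cannot see a mixed strategy, but the other agents respond to it. I ask two types of other agents to choose vectors, with quadratic payoffs that depend on the timing of the first lie. A third vector links their choices. The three vectors are then almost exactly linear in the distribution of the first lie, and they feed back into the liar's payoff.

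If the agents form teams, this feedback is symmetric: the effect of probability on round $k'$ upon the payoff from round $k$ equals the effect of $k$ upon $k'$. A fine for being *earlier* is not symmetric. If they do not form teams, some loop of payoff effects is slightly asymmetric. The main step is to show that any asymmetry, however slight, is enough to produce the desired fine. The required changes in the lottery are of order $1/\sqrt K$, too small to disturb the announcements.

## 2 The Design Problem

There are $n\ge2$ agents, finite type sets $T_i$, and a full-support common prior $p$ on $T=\prod_iT_i$. The set of outcomes $X$ is finite. Agent $i$ has utility $u_i(x,t)$ and the principal has payoff $v(x,t)$, both extended linearly to $\mathbb R^X$. I assume throughout that $u_i(\cdot,t)$ is nonconstant for every $i$ and $t$.

A *finite mechanism* $M$ consists of finite message sets $A_i$ and an outcome function $g:\prod_iA_i\to\Delta(X)$. Equilibrium means Bayesian Nash equilibrium in mixed strategies. An equilibrium is *strict* if each type has a unique best reply.

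A *rule* is a map $f:T\to\Delta(X)$, and every strategy profile induces one. A rule is *interior* if each $f(t)$ has full support. It is *BIC* if truth telling is an equilibrium of the direct mechanism $f$, and *strictly BIC* if that equilibrium is strict.

As in Whitmeyer (2026), let $S(M)$ be the set of the principal's equilibrium payoffs. She evaluates it by a function $\mathcal V$ that is *internal*, meaning $\min S\le\mathcal V(S)\le\max S$. Write
$$V(E)=\sup_{M\text{ finite}}\mathcal V(S(M)),\qquad \Pi^*(E)=\max_{f\text{ BIC}}\sum_tp(t)v(f(t),t)$$
for her value and the optimist's value in environment $E$. Every equilibrium induces a BIC rule (Myerson, 1982), so $V(E)\le\Pi^*(E)$.

**Definition 2.1.** A rule $f$ is *uniquely implementable* if some finite mechanism has exactly one equilibrium, and that equilibrium is strict and induces $f$. It is *virtually implementable* if, for every $\varepsilon>0$, there is a finite mechanism all of whose equilibria induce rules within $\varepsilon$ of $f$.

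**Definition 2.2.** Types are *distinguishable* if some finite mechanism has exactly one equilibrium, and that equilibrium is strict and assigns different messages to different types of each agent.

This plays the role of Abreu and Matsushima's measurability condition. A simple sufficient condition is the *type diversity* of Serrano and Vohra (2005). To *center* a vector in $\mathbb R^X$ is to subtract its average coordinate. Let $\bar u_i(t_i)$ be the centered version of $\sum_{t_{-i}}p(t_{-i}\mid t_i)u_i(\cdot,t)$.

**Lemma 2.3.** *Suppose that for each agent the vectors $\bar u_i(t_i)$ are nonzero and no two are positive multiples of each other. Then types are distinguishable.*

*Proof.* After reports $s\in T$, choose the uniform lottery plus $\delta\sum_i\bar u_i(s_i)/|\bar u_i(s_i)|$. For small $\delta>0$ this is an interior rule. By the Cauchy–Schwarz inequality, truth is each type's unique best reply to any strategies of the others. ∎

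**Definition 2.4.** The agents *form teams* if there are nonzero numbers $\omega_i(t_i)$ and a function $W:X\times T\to\mathbb R$ such that
$$\omega_i(t_i)\,u_i(\cdot,t)-W(\cdot,t)\quad\text{is constant on }X\text{ for every }i\text{ and }t.$$
They *form one team* if all the $\omega_i(t_i)$ can be taken positive.

In any mechanism, the types with positive weight (the *plus team*) then want to maximize the expectation of $W$. The others (the *minus team*) want to minimize it. The agents do not form teams if, at even one type profile, two of them have linearly independent centered utilities. In particular, they do not if one can be fined without affecting another.

## 3 The Characterizations

**Theorem 3.1.** *Suppose the agents do not form teams. The following are equivalent:*

*(i) Types are distinguishable.*

*(ii) Some strictly BIC rule is uniquely implementable.*

*(iii) Interior strictly BIC rules exist, and every one of them is uniquely implementable.*

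*When these conditions hold, a rule is virtually implementable if and only if it is BIC, and $V(E)=\Pi^*(E)$ for every $v$ and every internal $\mathcal V$.*

**Corollary 3.2.** *Fix the type sets, the prior, and at least three outcomes. For all utilities $(u_i)_i$ outside a closed set of Lebesgue measure zero, every interior strictly BIC rule is uniquely implementable, and $V(E)=\Pi^*(E)$ for every $v$ and every internal $\mathcal V$.*

*Proof.* Exclude the utilities for which some $\bar u_i(t_i)$ vanishes, two of an agent's vectors $\bar u_i(t_i)$ are linearly dependent, or two agents' centered utilities at some profile are linearly dependent. Centered vectors form a space of dimension at least two, so this is a finite union of proper algebraic sets. Apply Lemma 2.3 and Theorem 3.1. ∎

Now suppose the agents form one team. A *deception* $\alpha$ is a profile of maps $\alpha_i:T_i\to T_i$. Following Kunimoto and Serrano (2011), call $f$ *deception-proof* if
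$$\sum_tp(t)W(f(\alpha(t)),t)\le\sum_tp(t)W(f(t),t)\quad\text{for every deception }\alpha.\tag{1}$$

**Theorem 3.3.** *Suppose the agents form one team and types are distinguishable. A rule is virtually implementable if and only if it is deception-proof. For $\mathcal V=\min$, the value $V(E)$ is the maximum of $\sum_tp(t)v(f(t),t)$ subject to (1).*

Necessity is Kunimoto and Serrano's observation. My contribution is sufficiency.

With two teams there is a different constraint. For a finite mechanism, let $\Phi(\sigma_+,\sigma_-)$ be the expectation of $W$ when the plus and minus types use the independent mixed strategies $\sigma_+$ and $\sigma_-$.

**Proposition 3.4.** *If the agents form teams, every finite mechanism has an equilibrium $\sigma$ with*
$$\max_{\sigma_+}\min_{\sigma_-}\Phi\;\le\;\Phi(\sigma)\;\le\;\min_{\sigma_-}\max_{\sigma_+}\Phi .$$

This yields the dichotomy for private values.

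**Theorem 3.5.** *Suppose values are private, every agent has at least two types, and different types of an agent have different preferences over lotteries. Consider the span of the centered utilities of all types of all agents.*

*(i) If its dimension is at least two, then $V(E)=\Pi^*(E)$ for every full-support prior, every $v$, and every internal $\mathcal V$.*

*(ii) If its dimension is one, then for every $\varepsilon>0$ there are an independent prior and a payoff $v$ with the following properties. Constant rules give the principal $0$, the first best gives her $1$, and $\Pi^*(E)\ge1-\varepsilon$. Yet every finite mechanism has an equilibrium that gives her at most $\varepsilon$.*

### 3.1 Iterated dominance

Theorem 3.1 is false for Abreu and Matsushima's solution concept. Consider iterated deletion, type by type, of strictly dominated messages.

**Proposition 3.6.** *Suppose values are private and at the profile $t^0$ all agents have the same utility $W:X\to[0,1]$. If every pure profile surviving iterated deletion in some finite mechanism induces $f$, then*
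$$W(f(t))-W(f(t^0))\le\frac{1-p(t^0)}{p(t^0)}\quad\text{for every }t.\tag{2}$$

The proof is in Appendix A.4. To see that (2) binds, take two agents with independent types. Each has utility $W$ with probability $1-\pi$ and $W'$ with probability $\pi$, where the centered versions of $W$ and $W'$ are linearly independent. Start from the rule in the proof of Lemma 2.3. At the profile $(W',W')$, substitute a full-support lottery that $W$ strictly prefers to the lottery at $t^0=(W,W)$.

For small $\pi$ the new rule is still strictly BIC, so it is uniquely implementable by Theorem 3.1. But it violates (2), as do all nearby rules.

## 4 No-teams proof

I begin with a framework that serves for both Theorem 3.1 and Theorem 3.3.

A *player* is a pair $a=(i,t_i)$, and I write $a\in t$ if the $i$th coordinate of $t$ is $t_i$. I measure his payoff as $\sum_{t\ni a}p(t)u_i(\cdot,t)$, which is a positive multiple of his interim utility. A *shift* is a vector in $\mathbb R^X$ whose coordinates sum to zero.

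Suppose types are distinguishable, and let $L$ be the outcome function of a mechanism as in Definition 2.2. Label its message sets $S_i\supseteq T_i$ so that type $t_i$ sends $t_i$ in equilibrium. Let $f$ be interior and strictly BIC. For small $\varepsilon>0$, the rule
$$h(t)=\frac{f(t)-\varepsilon L(t)}{1-\varepsilon}$$
is also interior and strictly BIC. Fix such an $\varepsilon$. Let $B$ bound every difference $|u_i(x,t)-u_i(x',t)|$. By continuity there are $\eta,\gamma>0$ such that, in the direct mechanism $h$,
$$\text{if every player lies with probability at most }\eta,\text{ truth beats every lie by at least }\gamma.\tag{3}$$

In a *$K$-round mechanism*, agent $i$ sends $m_i=(s_i,r_i^1,\dots,r_i^K,\theta_i)$. Here $s_i\in S_i$ is his *announcement* and $r_i^k\in T_i$ is his report in round $k$. The vector $\theta_i$ lies in a compact set $\Theta_i(s_i)$ that contains $0$ and equals $\{0\}$ unless otherwise specified. The outcome is
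$$g(m)=\varepsilon L(s)+\frac{1-\varepsilon}{K}\Big[\sum_{k=1}^Kh(r^k)+z(m)\Big],$$
where $z$ is continuous and shift-valued, and vanishes when $s\notin T$.

In the *reduced game*, each player must announce his true type, and he receives the expectation of
$$\sum_{t\ni a}p(t)\,u_i\Big(\sum_kh(r^k)+z(m),\,t\Big).$$
In the *honest profile*, all announcements and reports are true and every $\theta_i$ is $0$. If $z$ vanishes there, the honest profile induces $f$.

**Lemma 4.1.** *Consider a sequence of $K$-round mechanisms with $\sup_m|z(m)|=o(K)$. For large $K$, every $g(m)$ is a lottery, and the equilibria and strict equilibria of the mechanism are exactly those of its reduced game.*

**Lemma 4.2.** *Suppose the honest profile is the unique equilibrium of a $K$-round mechanism and is strict. Fix $\delta>0$, and replace each $\Theta_i(s_i)$ by a sufficiently fine finite subset containing $0$. Then every message used in any equilibrium of the resulting finite mechanism has a true announcement, true reports, and $|\theta_i|<\delta$.*

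I prove these in Appendices A.1 and A.2. It remains to design $z$.

Let $a$ and $b$ be types of different agents $i$ and $j$. A *channel* between them is a shift-valued function $\zeta$ on $T$ that vanishes unless $a,b\in t$. Its *values* are
$$\Big(\sum_tp(t)u_i(\zeta(t),t),\ \sum_tp(t)u_j(\zeta(t),t)\Big).$$
The set $Z(a,b)$ of such pairs is a linear subspace of $\mathbb R^2$. It contains a pair with both coordinates nonzero. Indeed, at any $t$ containing $a$ and $b$, the shifts to which either agent is indifferent form two proper subspaces, and these cannot cover all shifts.

Suppose $\zeta$ has values $(\lambda,1)$, and add $\psi(m_i,m_j)\zeta(s)$ to $z$ for some real function $\psi$. In the reduced game, this adds the expectation of $\lambda\psi$ to $a$'s payoff and that of $\psi$ to $b$'s. What it adds to any other player's payoff does not depend on that player's message, so I ignore it. In the same way, I can give a player any function of his own message without affecting anyone else's incentives.

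The next lemma is the only place where I use the absence of teams.

**Lemma 4.3.** *Suppose the agents do not form teams, and let $c$ be a type of agent $i$. There are a type $b$ of agent $i$, types $a_1,a_2$ of other agents, and numbers $\lambda_j,\mu_j$ such that*
$$(\lambda_j,1)\in Z(c,a_j),\quad(\mu_j,1)\in Z(a_j,b)\quad(j=1,2),\qquad\lambda_1\mu_1\ne\lambda_2\mu_2 .$$
*Here $b=c$ and $a_1=a_2$ are allowed.*

*Proof.* Suppose not. For each type $a$ of an agent other than $i$, choose $\omega(a)\ne0$ with $(\omega(a),1)\in Z(c,a)$.

Fix a type $b$ of agent $i$. The product $\omega(a)\mu$ is the same for all $a$ and all $\mu$ with $(\mu,1)\in Z(a,b)$. Call it $\omega(b)$. It is nonzero, because $\mu$ can be chosen nonzero. Since $\mu$ is determined by $a$ and $b$, the space $Z(a,b)$ is the line through $(\omega(b)/\omega(a),1)$.

Apply this to channels supported on a single profile $t$ containing $a$ and $b$. If $a$ is a type of agent $l$, then $\omega(a)u_l(\zeta,t)=\omega(b)u_i(\zeta,t)$ for every shift $\zeta$. So the agents form teams, with $W(x,t)=\omega(i,t_i)u_i(x,t)$, a contradiction. ∎

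### 4.1 Proof of Theorem 3.1

The main task is to show that (i) implies that $f$ is uniquely implementable. I build one device for each player $c$ and then add them up.

**The device.** Fix $c$ and take the objects in Lemma 4.3. For $q>\max\{0,\mu_1+\mu_2\}$, put $d=q-\mu_1-\mu_2>0$ and
$$N=\begin{pmatrix}\lambda_1(1+\mu_1/d)&\lambda_1\mu_1/d\\ \lambda_2\mu_2/d&\lambda_2(1+\mu_2/d)\end{pmatrix}.$$
This matrix is not symmetric, and its determinant is $\lambda_1\lambda_2q/d$. Hence
$$\det\frac{N+N^\top}{2}=\det N-\frac{(N_{12}-N_{21})^2}{4}=\frac{4\lambda_1\lambda_2\,qd-(\lambda_1\mu_1-\lambda_2\mu_2)^2}{4d^2}.$$
As $q$ decreases to $\max\{0,\mu_1+\mu_2\}$, the product $qd$ tends to zero. Fix $q$ so that this determinant is negative. None of these choices depends on $K$.

**Claim 4.4.** *For every $K$ there are vectors $\phi_1(k),\phi_2(k)\in\mathbb R^K$, for $k=1,\dots,K$, with norms $O(K^{1/4})$ uniformly in $k$, such that*
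$$\sum_{j,l=1}^2N_{jl}\langle\phi_j(k),\phi_l(k')\rangle=-\mathbf 1_{\{k\le k'\}}.\tag{4}$$

*Proof.* The quadratic form of $N$ is indefinite. So there are linearly independent $\kappa,\chi\in\mathbb R^2$ with $\kappa^\top N\kappa=\chi^\top N\chi=0$. Put $\nu=\kappa^\top N\chi$ and $\nu'=\chi^\top N\kappa$. Since $N$ is neither symmetric nor antisymmetric, $\nu\ne\pm\nu'$.

Let $R$ be the $K\times K$ matrix with entries $R_{kk'}=-\mathbf 1_{\{k\le k'\}}$, and set
$$H=\frac{\nu R-\nu'R^\top}{\nu^2-\nu'^2},\qquad\text{so that}\qquad\nu H+\nu'H^\top=R .$$
The entries of $H$ are bounded independently of $K$, so its rows $H_k$ have norm $O(K^{1/2})$. With $e_k$ the $k$th unit vector, define
$$\phi_j(k)=\kappa_jK^{-1/4}H_k+\chi_jK^{1/4}e_k .$$
On the left side of (4), the terms in $\langle H_k,H_{k'}\rangle$ and $\langle e_k,e_{k'}\rangle$ vanish by the choice of $\kappa$ and $\chi$. What remains is $\nu H_{kk'}+\nu'H_{k'k}=R_{kk'}$. ∎

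For a message of $c$, let $k$ be the first round in which his report differs from his announcement. If there is none, put $k=\infty$ and $\phi_j(\infty)=0$. Let $\rho=O(K^{1/4})$ be the largest norm of any $\phi_j(k)$.

Player $b$ chooses a vector $y_0\in\mathbb R^K$ of norm at most $2\rho/d$. For $j=1,2$, player $a_j$ chooses a vector $y_j\in\mathbb R^K$ of norm at most $\rho+2|\mu_j|\rho/d$. These vectors are components of $\theta$ for an agent who announces the corresponding type.

Send $\langle\phi_j(k),y_j\rangle$ through a channel between $c$ and $a_j$ with values $(\lambda_j,1)$. Send $\langle y_j,y_0\rangle$ through a channel between $a_j$ and $b$ with values $(\mu_j,1)$. Finally, charge $a_j$ the amount $\frac12|y_j|^2$, and charge $b$ the amount $\frac q2|y_0|^2+\xi|y_0|$, where $\xi\in(0,1]$. The resulting payoffs are
$$\begin{aligned}
c&:\quad\lambda_1\langle\phi_1(k),y_1\rangle+\lambda_2\langle\phi_2(k),y_2\rangle,\\
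a_j&:\quad\langle\phi_j(k)+\mu_jy_0,\;y_j\rangle-\tfrac12|y_j|^2,\\
b&:\quad\langle y_1+y_2,\;y_0\rangle-\tfrac q2|y_0|^2-\xi|y_0|.
\end{aligned}\tag{5}$$
A player who has several roles receives the sum.

Put $\Gamma=(B+\gamma)/\eta$, and choose $\xi$, depending on $K$, so small that
$$\Gamma\,(|\lambda_1\mu_1|+|\lambda_2\mu_2|)\,\rho\,\xi/d\le\gamma/4.\tag{6}$$
Let $z$ be $\Gamma$ times the sum of the devices over all players $c$, with separate vectors for each device. Then $\sup|z|=O(K^{1/2})$, and $z$ vanishes at the honest profile. Fix $K$ large enough for Lemma 4.1.

**Claim 4.5.** *Take any equilibrium of the reduced game, and let $\pi_c$ be the distribution of the round of $c$'s first lie. If $c$ first lies in round $k$, then $\Gamma$ times the first line of (5) is within $\gamma/4$ of*
$$-\Gamma\sum_{k'=k}^K\pi_c(k'),$$
*where the sum is empty for $k=\infty$. If $c$ never lies in equilibrium, then $y_0=y_1=y_2=0$.*

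*Proof.* Each player's payoff is additively separable across his sequence of reports and each of his vectors. It is strictly concave in each vector. So no player randomizes over vectors.

Write $\bar\phi_j=\sum_k\pi_c(k)\phi_j(k)$ and $D=\bar\phi_1+\bar\phi_2$. The unconstrained maximizer for $a_j$ is feasible, so
$$y_j=\bar\phi_j+\mu_jy_0 .$$
At the equilibrium $y_0$, the gradient of the smooth part of $b$'s payoff is therefore $y_1+y_2-qy_0=D-dy_0$. Hence $y_0$ satisfies the first-order condition for maximizing the strictly concave function
$$y\mapsto\langle D,y\rangle-\tfrac d2|y|^2-\xi|y|$$
on his ball. Since $|D|\le2\rho$, the solution is $y_0=0$ if $|D|\le\xi$, and $y_0=(1-\xi/|D|)D/d$ otherwise. This proves the last assertion, and it shows that $|y_0-D/d|\le\xi/d$.

If $y_0$ were exactly $D/d$, the first line of (5) would equal $\sum_{j,l}N_{jl}\langle\phi_j(k),\bar\phi_l\rangle$. By (4), this is $-\sum_{k'=k}^K\pi_c(k')$. Inequality (6) bounds the error. ∎

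**Claim 4.6.** *The honest profile is the unique equilibrium of the reduced game, and it is strict.*

*Proof.* Take an equilibrium, and suppose $\pi_c(k)>0$ for some $k\le K$. Then some best reply of $c$ first lies in round $k$. Correct that one report, leaving the rest of the message unchanged. The first lie now comes later or never. By Claim 4.5, his payoff from the devices rises by at least
$$\Gamma\pi_c(k)-\gamma/2 .$$
His payoff from round $k$ falls by at most $B$. Thus $\Gamma\pi_c(k)\le B+\gamma/2$, and so $\pi_c(k)\le\eta$. This holds for all players and all rounds.

Now let $k$ be the earliest round in which some player $c$ lies with positive probability. Almost surely, every lie in that round is a first lie, so every player lies in it with probability at most $\eta$. By (3), the same correction raises $c$'s payoff by at least $\gamma-\gamma/2>0$, a contradiction. So nobody lies, and by Claim 4.5 all vectors are zero.

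Conversely, against the honest profile all the inner products in (5) vanish. Every nonzero vector is then strictly costly, and so is every lie. ∎

By Lemma 4.1, the same conclusion holds for the mechanism itself. To make the mechanism finite, replace each ball by a fine finite subset containing $0$. Apply Lemma 4.2 with $\delta$ less than half of every $\xi$. In any equilibrium nobody lies, and in each device $|y_1|,|y_2|<\xi/2$. By (5), $b$ then strictly prefers $y_0=0$. Given that, $a_j$ strictly prefers $y_j=0$. So the honest profile is the only equilibrium. It remains strict and induces $f$.

**The remaining assertions.** The restriction of $L$ to $T$ is strictly BIC. Mixing any BIC rule with small positive weights on $L$ and on the uniform lottery gives an interior strictly BIC rule. Such rules therefore exist and are dense in the BIC rules. This completes the proof that (i) implies (iii).

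Clearly (iii) implies (ii). If an equilibrium induces a strictly BIC rule, different types of an agent must send different messages, so (ii) implies (i).

By density, every BIC rule is virtually implementable. The converse holds because equilibria exist, they induce BIC rules, and the set of BIC rules is closed. Finally, an internal $\mathcal V$ values a mechanism with one equilibrium at that equilibrium's payoff. Density then gives $V(E)\ge\Pi^*(E)$. ∎

## 5 Teams proofs

### 5.1 Proof of Theorem 3.3

Replacing each $u_i$ by $W$ changes no best replies, so assume $u_i=W$.

In any finite mechanism, a pure profile that maximizes the expectation of $W$ is an equilibrium. The rule it induces is deception-proof, because composing the profile with a deception gives another pure profile. Since (1) defines a closed set, this proves necessity. It also proves the upper bound on $V(E)$ for $\mathcal V=\min$.

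Call a rule *strictly* deception-proof if (1) is strict for every deception other than the identity. Such a rule is strictly BIC, as one sees by letting a single type lie. The restriction of $L$ to $T$ is strictly deception-proof, since every maximizer is an equilibrium and $L$ has only one. Mixing with $L$ and the uniform lottery, it suffices to uniquely implement each interior, strictly deception-proof $f$.

The idea is to let the team repair a round, by using the announcements in place of the reports. Repairs carry a fee that rises with earlier lying. Only boundedly many rounds are then worth repairing, so repairs do not disturb the announcements.

**The mechanism.** Use the framework of Section 4, with $\varepsilon$ so small that $h$ is strictly deception-proof. For mixed reporting strategies in $h$, call $\mathbb E[W(h(t),t)-W(h(r),t)]$ the *loss*. Mixed strategies are distributions over deceptions, so there is $\beta>0$ such that
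$$\text{if the loss is at most }(n+1)\beta,\text{ every player lies with probability at most }\eta.\tag{7}$$

Let $\ell_k$ be the number of agents whose round-$k$ report differs from their announcement. Let $\ell_{<k}$ be the number of agents for whom this happens in some round before $k$. For $s\in T$, put
$$\psi_k(m)=W(h(s),s)-W(h(r^k),s)-\beta-\beta\ell_k-B\ell_{<k}.$$
Agents 1 and 2 choose vectors $w$ and $w'$, respectively, in
$$Q=\{w\in[0,1]^K:\ |w|^2\le nB/\beta+1\}.$$
Let $J=K^{3/4}$. For each $s\in T$ fix a shift with $W$-value one at $s$, and let $z(m)$ be the multiple of it for which
$$W(z(m),s)=\sum_kw_k\psi_k(m)-\frac{J\,|w-w'|^2}{2|T|\,p(s)} .$$
Since $\sum_kw_k\le\sqrt K|w|$, we have $\sup|z|=O(K^{3/4})$, and Lemma 4.1 applies. All the estimates below are uniform over equilibria.

Fix an equilibrium of the reduced game, and let $\bar\psi_k$ be the ex ante expectation of $\psi_k$. By *averaging* I mean taking expectations over a uniformly drawn type of agent 1 and his equilibrium message. Let $\bar w$ be the average of $w$. Every type of agent 2 chooses $w'=\bar w$.

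Given his type and his reports $r_1$, agent 1 therefore chooses $w\in Q$ to maximize
$$\langle F,w\rangle-\tfrac J2|w-\bar w|^2,\qquad F_k=|T_1|\sum_{t_{-1}}p(t)\,\mathbb E[\psi_k\mid t,r_1].$$
The average of $F_k$ is $\bar\psi_k$, and $|F_k|\le C$ for a constant $C$ independent of $K$. Write $[\cdot]_0^1$ for truncation to $[0,1]$, and let $\tau\ge0$ be the normalized multiplier on the norm constraint. Almost surely,
$$w_k=\Big[\frac{\bar w_k+F_k/J}{1+\tau}\Big]_0^1 .\tag{8}$$

**Claim 5.1.** *For large $K$, we have $|w_k-\bar w_k|\le C/J$ almost surely for every $k$. Moreover, $\bar\psi_k>0$ implies $\bar w_k\ge1-C/J$.*

*Proof.* The loss in round $k$ is at most $B\,\mathbb E\ell_k\le B\,\mathbb E\ell_{<k+1}$. So $\bar\psi_k\ge0$ implies $\mathbb E\ell_{<k+1}\ge\mathbb E\ell_{<k}+\beta/B$. The sequence $\mathbb E\ell_{<k}$ is nondecreasing and lies in $[0,n]$, so there are at most $nB/\beta$ such rounds.

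Suppose $\bar\psi_k<0$. If $\bar w_k>C/J$, then (8) gives $w_k\le\bar w_k+F_k/J$, and averaging gives $\bar\psi_k\ge0$, a contradiction. So $\bar w_k\le C/J$, and hence $w_k\le2C/J$.

It follows that $|w|^2\le nB/\beta+4C^2K/J^2$. For large $K$ the norm constraint is therefore slack and $\tau=0$. The first assertion now follows from (8). If $\bar w_k<1-C/J$, then (8) gives $w_k\ge\bar w_k+F_k/J$, and averaging gives $\bar\psi_k\le0$. ∎

**Claim 5.2.** *For large $K$, the honest profile is the unique equilibrium of the reduced game, and it is strict.*

*Proof.* Suppose someone lies with positive probability, and let $k$ be the earliest round in which this happens. Take a player who lies in that round, and let $p_c$ be the probability of his type. Correct his round-$k$ report.

The correction leaves earlier $\psi_l$ unchanged and weakly raises later ones. The other terms involving the report are $(1-w_k)W(h(r^k),t)-\beta w_k\ell_k$. Let $G\in[-B,B]$ be his gain from the correction in the direct mechanism $h$. By Claim 5.1, his total gain is at least
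$$(1-\bar w_k)G+\bar w_k\beta p_c-(B+\beta)C/J .$$

If $\bar\psi_k>0$, this is at least $\beta p_c-O(1/J)$, again by Claim 5.1. Suppose instead that $\bar\psi_k\le0$. Since $\mathbb E\ell_{<k}=0$, the loss in round $k$ is at most $(n+1)\beta$. Then (7) and (3) give $G\ge\gamma$, and the gain is at least $\min\{\gamma,\beta p_c\}-O(1/J)$. In both cases the gain is positive for large $K$, a contradiction.

So nobody lies, and every $F_k$ is negative. If $\bar w_k>0$, then (8) would give $w_k<\bar w_k$ almost surely, which is impossible. Hence $w=w'=0$.

Conversely, suppose the others are honest. Agents other than 1 face $w=0$, so every lie is strictly costly, as is $w'\ne0$. Agent 1 gains at least $(1-w_k)\gamma+w_k\beta p_c>0$ by correcting a lie in any round $k$. Without lies, he strictly prefers $w=0$. ∎

Finally, replace $Q$ by a fine finite subset containing $0$. Apply Lemmas 4.1 and 4.2, with $J\delta<\beta p_c$ for every player. In any equilibrium nobody lies and $|w'|<\delta$. Relative to $w=0$, agent 1's payoff from $w$ is then at most $(J\delta-\beta p_c)\sum_kw_k$. So he chooses $w=0$, and agent 2 then chooses $w'=0$. This finite mechanism uniquely implements $f$. ∎

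### 5.2 Proof of Theorem 3.5

For (i), Lemma 2.3 shows that types are distinguishable under every prior. If the agents formed teams, the centered utilities of any two types of different agents would be proportional. Since all are nonzero, all would lie on one line. So the agents do not form teams, and Theorem 3.1 applies.

For (ii), every utility is, up to a constant, a nonzero multiple of one function $W$ on $X$. Normalize $W$ to have minimum $0$ and maximum $1$. Each agent has exactly two types, one on each team. Let types be independent, with probability $\pi<1/2$ on the plus type, and let $t^+$ and $t^-$ be the two unanimous profiles. Set
$$v(x,t^-)=\frac{W(x)}{p(t^-)},\qquad v(x,t^+)=-\frac{W(x)}{p(t^+)},$$
and $v=0$ at other profiles. A rule $f$ gives the principal $W(f(t^-))-W(f(t^+))$. This is $0$ for constant rules and $1$ at the first best.

Put $\delta=(\pi/(1-\pi))^{n-1}$. Choose a rule whose $W$-value is $0$ at $t^+$, $1-\delta$ at $t^-$, and $1$ elsewhere. Against truthful opponents, either report yields expected $W$-value $1-\pi^{n-1}$. The rule is therefore BIC, and $\Pi^*(E)\ge1-\delta$.

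Now take any finite mechanism. Let $\sigma$ be the equilibrium in Proposition 3.4, which I prove in Appendix A.3, and let $f$ be its rule. Suppose each minus type adopts the strategy that $\sigma$ assigns to the same agent's plus type. The outcome at $t^-$ is then $f(t^+)$, whatever the plus team does. With $P=p(t^-)$,
$$P\,W(f(t^-))\;\le\;\Phi(\sigma)\;\le\;\min_{\sigma_-}\max_{\sigma_+}\Phi\;\le\;P\,W(f(t^+))+1-P .$$
So $\sigma$ gives the principal at most $(1-P)/P$. Both this bound and $\delta$ tend to zero with $\pi$. ∎

## Appendix A. Omitted proofs

### A.1 Proof of Lemma 4.1

The probabilities in $\frac1K\sum_kh(r^k)$ are bounded away from zero, and $z/K$ tends to zero uniformly. So $g(m)$ is a lottery for large $K$.

A player can replace $(s_i,\theta_i)$ by $(s_i',0)$ while keeping his reports. Apart from its effect through $\varepsilon L$, this changes his payoff by at most some $\delta_K\to0$. In any equilibrium, the distributions of announcements therefore form a $(\delta_K/\varepsilon)$-equilibrium of $L$.

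The equilibrium of $L$ is strict, so it has a neighborhood on which the true announcement beats every other by a fixed margin. It is also unique, so by compactness all $(\delta_K/\varepsilon)$-equilibria lie in this neighborhood for large $K$. Take $K$ so large that $\delta_K/\varepsilon$ is also below the margin.

Whenever announcements lie in the neighborhood, every message with a false announcement is then strictly worse than its correction. So all equilibria have true announcements. And when the others announce truthfully, every best reply has a true announcement. The lemma follows. ∎

### A.2 Proof of Lemma 4.2

Otherwise there are finite subsets with mesh tending to zero, equilibria $\sigma^l$ of the corresponding mechanisms, and messages $m^l$ that violate the conclusion and are used in $\sigma^l$ by some fixed player. Message spaces are compact. Along a subsequence, $\sigma^l$ converges weakly to some $\sigma$, and $m^l$ converges to some $m$.

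Payoffs are continuous, and every message is a limit of available ones. So $\sigma$ is an equilibrium of the original mechanism, and $m$ is a best reply to it. By uniqueness $\sigma$ is honest, and by strictness so is $m$. Announcements and reports range over finite sets, so $m^l$ satisfies the conclusion for large $l$, a contradiction. ∎

### A.3 Proof of Proposition 3.4

If one team is empty, take a profile that is optimal for the other. Otherwise, I use the finite-dimensional case of the saddle point theorem (Rabinowitz, 1986, Theorem 4.6):

> Let $I(x,y)$ be a $C^1$ function on a product of two Euclidean spaces of positive dimension, satisfying the Palais–Smale condition. Let $D$ be a closed ball centered at $x_0$ with $\max_{x\in\partial D}I(x,y_0)<\inf_yI(x_0,y)$. Then $I$ has a critical value between $\inf_yI(x_0,y)$ and $\max_{x\in D}I(x,y_0)$.

The Palais–Smale condition holds in particular if $|\nabla I|\to\infty$ at infinity.

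In this proof, write $x\in\Sigma_+$ and $y\in\Sigma_-$ for the teams' strategies. Both sets are products of simplices. The polynomial $\Phi$ is affine in each player's strategy, so $(x,y)$ is an equilibrium if
$$\langle\nabla_x\Phi,x'-x\rangle\le0\le\langle\nabla_y\Phi,y'-y\rangle\quad\text{for all }x'\in\Sigma_+,\ y'\in\Sigma_- .\tag{9}$$
Let $x_0$ attain the maxmin value $\underline\Phi$, and let $y_0$ attain the minmax value $\overline\Phi$.

Multiply $\Phi$ by a smooth cutoff equal to one near $\Sigma_+\times\Sigma_-$. This gives a compactly supported function $\tilde\Phi$ whose gradient is bounded by some $C$. For $l\ge1$, put
$$I_l(x,y)=\tilde\Phi(x,y)-l\operatorname{dist}(x,\Sigma_+)^2+l\operatorname{dist}(y,\Sigma_-)^2 .$$
The squared distance to a compact convex set is $C^1$, with gradient $2(x-\hat x)$, where $\hat x$ is the projection of $x$. So $I_l$ is $C^1$, and $|\nabla I_l|\to\infty$ at infinity.

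Since $Cr-lr^2\le C^2/(4l)$ for all $r$,
$$\sup_xI_l(x,y_0)\le\overline\Phi+\frac{C^2}{4l},\qquad\inf_yI_l(x_0,y)\ge\underline\Phi-\frac{C^2}{4l}.$$
Also $I_l(x,y_0)\to-\infty$ as $|x|\to\infty$. The theorem therefore gives a critical point $(x_l,y_l)$ whose value lies between these two bounds. At that point,
$$\nabla_x\tilde\Phi=2l(x_l-\hat x_l),\qquad\nabla_y\tilde\Phi=-2l(y_l-\hat y_l).$$
Both distances are thus at most $C/(2l)$, and both penalty terms are at most $C^2/(4l)$. The defining property of projections gives
$$\langle\nabla_x\tilde\Phi,x'-\hat x_l\rangle\le0\le\langle\nabla_y\tilde\Phi,y'-\hat y_l\rangle\quad\text{for all }x'\in\Sigma_+,\ y'\in\Sigma_- .$$
Any limit point as $l\to\infty$ lies in $\Sigma_+\times\Sigma_-$, satisfies (9), and has value in $[\underline\Phi,\overline\Phi]$. ∎

### A.4 Proof of Proposition 3.6

Consider an auxiliary finite game. A coordinator chooses the messages of all the types $t_i^0$ and maximizes the ex ante expectation of $W$. Every other type chooses his own message and has his own payoff. Take a mixed equilibrium.

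Each message used in it is a best reply, for the type who sends it, to a possibly correlated belief over the messages used by the others. For the coordinated types this holds because the coordinator could change that message alone. By induction, all these messages survive iterated deletion.

Every pure profile played therefore induces $f$. With $P=p(t^0)$, the coordinator's payoff is at most $P\,W(f(t^0))+1-P$. He could instead give each type $t_i^0$ a surviving message of type $t_i$. That produces $f(t)$ at $t^0$ and gives him at least $P\,W(f(t))$. Comparing the two yields (2). ∎
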